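# The Elementary Expansion of Jack and Macdonald Polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $J_\lambda(x;\alpha)=\sum_\mu v_{\lambda\mu}(\alpha)m_\mu(x)$ be the Jack polynomial in its integral normalization. Knop and Sahi [KS] proved the conjecture of Macdonald and Stanley, which implies that $v_{\lambda\mu}\in\mathbb N[\alpha]$. Thus $J_\lambda$ is monomial positive for $\alpha\ge0$. This leaves two questions:

a) What is the whole range of real $\alpha$ for which positivity holds?

b) When can the $m_\mu$ be replaced by the Schur functions $s_\mu$ or, better still, by the elementary functions $e_\mu$?

We answer a) and show that the strongest form of b) holds at every new value of $\alpha$.

**1.1. Theorem.** *a) For every partition $\lambda$ and every integer $k\ge1$, the function $k^{|\lambda|}J_\lambda(x;-1/k)$ is a linear combination of the $e_\mu$ with coefficients in $\mathbb N$. In particular, it is Schur positive.*

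*b) Let $\alpha\in\mathbb R$. Then $v_{\lambda\mu}(\alpha)\ge0$ for all $\lambda,\mu$ if and only if $\alpha\ge0$ or $\alpha\in\{-1,-\frac12,-\frac13,\dots\}$.*

Part a) is the case $q=1$ of a statement about the integral form Macdonald polynomials.

**1.2. Theorem.** *For every $\lambda$ and every integer $k\ge1$, the function*
$$q^{k\sum_i i\lambda_i}\,\frac{J_\lambda(x;q,q^{-k})}{(q-1)^{|\lambda|}}$$
*is a linear combination of the $e_\mu$ with coefficients in $\mathbb N[q]$.*

This is Conjecture 1.1 of Haglund, Kim, Oh and Yoo [HKOY], who proved it for hooks and for shapes with two columns. It implies the Schur positivity conjecture of Wilson recorded there.

Both theorems come from a new combinatorial formula, which we now describe for Jack polynomials. A box $s=(i,j)\in\lambda$ has arm $a(s)=\lambda_i-j$, leg $l(s)=\lambda'_j-i$ and hook $c(s)=\alpha a(s)+l(s)+1$. A *tableau* is an arbitrary map $T:\lambda\to\{1,\dots,\lambda_1\}$. We extend it to a zeroth row by $T(0,j):=j$. If exactly $\mu_b$ boxes of $\lambda$ carry the label $b$, we put $e_T:=\prod_be_{\mu_b}$.

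The *neighbors* of $s=(i,j)$ are the $\lambda_i-1$ boxes
$$(i,j')\ \text{ with } j<j'\le\lambda_i,\qquad (i-1,j')\ \text{ with } 1\le j'<j.$$
Let $n_T(s)$ be the number of neighbors with label $T(s)$. Put $\delta_T(s):=1$ if $T(i,j)=T(i-1,j)$, and $\delta_T(s):=0$ otherwise. Then (Corollary 4.3)
$$J_\lambda(x;\alpha)=\sum_T\ \prod_{s\in\lambda}\bigl(\delta_T(s)c(s)-\alpha\, n_T(s)\bigr)\,e_T.\tag{1}$$
For $\lambda=(2,1)$, only the tableaux $12/1$, $22/2$ and $11/1$ contribute. They give $(2+\alpha)e_{21}-\alpha e_3-2\alpha e_3$.

The terms of (1) are non-negative when $\alpha\le0$ and no hook is negative. For $\alpha=-1/k$ we show that $\lambda$ can always be replaced by a shape with positive hooks, without changing $J_\lambda$.

The complete statement about Schur functions should be that, for $\alpha\neq0$, all $J_\lambda(x;\alpha)$ are Schur positive exactly when $1/\alpha\in\mathbb Z$. Necessity is easy (section 6), and Theorem 1.1 gives sufficiency for $\alpha<0$. Sufficiency for $\alpha=1/k$ is the case $q=1$ of a conjecture of Haglund, see [AHW]. Here we obtain only a partial result.

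**1.3. Theorem.** *Let $\lambda$ have $L\ge1$ rows. Then $J_\lambda(x;\alpha)$ is Schur positive in each of the following cases.*

*a) $0\le\alpha\le 1/\bigl(2\lambda_1^2(1+\log L)\bigr)$.*

*b) $\alpha=1/k$ for an integer $k\ge1$, and the columns of $\lambda$, apart from either the first or the last one, differ in length by at most one.*

Part b) covers all rectangles, hooks and shapes with two rows. It therefore covers every $J_\lambda$ in three variables. Yoo [Y1], [Y2] treated one row, two columns and certain hooks, and Bhattacharya [B] treated coefficients with Kostka number one. Their results keep the parameter $q$, while Theorem 1.3 does not. For general $\lambda$, Haglund's conjecture remains open even at $q=1$.

An elementary expansion for all $\lambda$, with rational determinantal coefficients, was found earlier by Lassalle and Schlosser [LS]. Our method is to transpose the recursion of [KS], in its $q$-form [K], [Sa], into a recursion for coefficients. We then solve it on a family of generating series. The neighbor relation is a transposed form of the attack relation of [KS] and [HHL]. The powers of $q$ in our formula were suggested by the expansion of LLT polynomials in [AS] and by the vertex weights of [BW].

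## 2. Hecke operators and non-symmetric Macdonald polynomials

Let $p:=q^{-1}$ and $\mathcal P_r:=\mathbb Q(q,t)[z_1,\dots,z_r]$. Let $s_i$ exchange $z_i$ and $z_{i+1}$. The Demazure–Lusztig operators
$$H_if:=s_if-(1-p)\,z_{i+1}\frac{f-s_if}{z_i-z_{i+1}}\qquad(1\le i<r)$$
act on Laurent polynomials, preserve $\mathcal P_r$ and satisfy the braid relations. The operator $H_i$ commutes with multiplication by $s_i$-invariant functions. Moreover, $H_i(1)=1$ and $H_i(z_i)=pz_{i+1}$. Define
$$(\pi f)(z):=f(z_2,\dots,z_r,t^{-1}z_1),\qquad Y:=H_{r-1}\cdots H_1\pi,\qquad U:=H_1\cdots H_{r-1}z_r^{-1}.$$
For $f\in\mathcal P_r$ we write $f^\circ:=f|_{z_r=0}\in\mathcal P_{r-1}\subset\mathcal P_r$.

**2.1. Lemma.** *Let $1\le j\le r$ and $f\in\mathcal P_r$.*

*a) $(H_{r-1}\cdots H_jf)^\circ=f(z_1,\dots,z_{j-1},0,z_j,\dots,z_{r-1})$. In particular, $(Yf^\circ)^\circ=f^\circ$.*

*b) $UH_{r-1}\cdots H_j=p^{r-j}H_1\cdots H_{j-1}z_j^{-1}$. In particular, $UY=p^{r-1}z_1^{-1}\pi$.*

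*c) For $i\le r-2$ we have $UH_i=H_{i+1}U$ and $UYH_i=H_{i+1}UY$.*

*Proof:* The functions $H_if$ and $s_if$ agree at $z_{i+1}=0$. Iterating this gives a). For b), iterate the identity $H_iz_{i+1}^{-1}H_i=pz_i^{-1}$. It suffices to check that identity on $1$ and $z_i$, where it is immediate. Part c) follows from the braid relations, from b), and from $\pi H_i=H_{i+1}\pi$. ∎

For $\eta\in\mathbb N^r$ put
$$a_\eta:=\#\{j\mid\eta_j<\eta_r\},\qquad \xi_\eta:=q^{a_\eta}t^{\eta_r},\qquad \eta^*:=(\eta_r-1,\eta_1,\dots,\eta_{r-1}).$$
Let $E_\eta$ be the monic non-symmetric Macdonald polynomial, *with the usual roles of $q$ and $t$ exchanged*. We follow the conventions of [BF] and [Ma]. In their notation, after this exchange, $H_i=q^{-1}T_i$ and $Y=q^{1-r}Y_r^{-1}$.

**2.2. Theorem.** ([K], [Sa], [BF], [Ma]) *The $E_\eta$ form a basis of $\mathcal P_r$ with the following properties.*

*i) $YE_\eta=\xi_\eta^{-1}E_\eta$.*

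*ii) If $\eta_r>0$, then $E_\eta=t^{1-\eta_r}z_rE_{\eta^*}(tz_r,z_1,\dots,z_{r-1})$.*

*iii) If $\eta_r=0$, then $E_\eta^\circ=E_{(\eta_1,\dots,\eta_{r-1})}$.*

*iv) For a partition $\kappa\in\mathbb N^r$, the symmetric Macdonald polynomial $P_\kappa(z;t,q)$ equals $E_\kappa$ plus a linear combination of the $E_\eta$, where $\eta\ne\kappa$ runs through the rearrangements of $\kappa$.*

We denote the coefficient of $E_\eta$ in $f$ by $[f]_\eta$. The dual Cauchy identity ([M] VI (5.4)) reads
$$\sum_{\mu\in\mathbb N^r}e_\mu(x)z^\mu=\prod_{i,j}(1+x_iz_j)=\sum_\lambda P_\lambda(x;q,t)P_{\lambda'}(z;t,q).\tag{2}$$
Put $\xi(s):=q^{a(s)}t^{l(s)+1}$, so that $J_\lambda(x;q,t)=\prod_s(1-\xi(s))\,P_\lambda(x;q,t)$. Then (2) and iv) give, with $r=\lambda_1$,
$$J_\lambda(x;q,t)=\prod_{s\in\lambda}(1-\xi(s))\sum_{\mu\in\mathbb N^r}[z^\mu]_{\lambda'}\,e_\mu(x).\tag{3}$$

## 3. The recursion formula

To compute the coefficients in (3), we use two operators which lower the degree by one:
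$$Af:=U(f-f^\circ),\qquad Bf:=U(f-Yf^\circ).$$
By Lemma 2.1a), both differences are divisible by $z_r$. Hence $A$ and $B$ preserve $\mathcal P_r$.

**3.1. Theorem.** *Let $f\in\mathcal P_r$ and $\eta\in\mathbb N^r$.*

*a) If $\eta_r=0$, then $[f]_\eta=[f^\circ]_{(\eta_1,\dots,\eta_{r-1})}$.*

*b) If $\eta_r>0$, then $(1-\xi_\eta)[f]_\eta=q^{r-1-a_\eta}\,[(A-\xi_\eta B)f]_{\eta^*}$.*

*Proof:* Part a) follows from ii) and iii) of Theorem 2.2.

Let $\eta_r>0$. By ii) we have $\pi E_\eta=t^{-\eta_r}z_1E_{\eta^*}$. So i) and Lemma 2.1b) yield
$$UE_\eta=\xi_\eta\,UYE_\eta=p^{r-1-a_\eta}E_{\eta^*}.$$
Again by ii), the $E_\zeta$ with $\zeta_r>0$ span $z_r\mathcal P_r$. Therefore $[g]_\eta=q^{r-1-a_\eta}[Ug]_{\eta^*}$ for all $g\in z_r\mathcal P_r$. We apply this to
$$g:=(f-f^\circ)-\xi_\eta(f-Yf^\circ)=(1-\xi_\eta)f+(\xi_\eta Y-1)f^\circ.$$
The first expression shows that $Ug=(A-\xi_\eta B)f$. The second one, together with i), shows that $[g]_\eta=(1-\xi_\eta)[f]_\eta$. ∎

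## 4. The combinatorial formula

We keep the notation of the introduction.

**Definition:** For a tableau $T$ and a box $s=(i,j)$, let $m_T(s)$ be the number of neighbors of $s$ whose label is smaller than $T(s)$. The *weight* of $s$ is
$$\operatorname{wt}_T(s):=q^{m_T(s)-a(s)}\cdot\begin{cases}q^{n_T(s)}-1&\text{if }T(i,j)>T(i-1,j),\\ q^{n_T(s)}-\xi(s)&\text{if }T(i,j)=T(i-1,j),\\ \xi(s)\,(q^{n_T(s)}-1)&\text{if }T(i,j)<T(i-1,j).\end{cases}$$

**4.1. Theorem.** *For every partition $\lambda$,*
$$J_\lambda(x;q,t)=\sum_T\ \prod_{s\in\lambda}\operatorname{wt}_T(s)\;e_T.$$

*Proof:* We attach a generating series to each word $\mathbf w=w_1\cdots w_r$ in the positive integers. Let $y_1,y_2,\dots$ be new variables and put $\varphi_b(z):=(1-y_bz)^{-1}$. All operators act coefficientwise on power series in the $y_b$.

If $\mathbf w$ is weakly increasing, put $\Psi_{\mathbf w}:=\prod_i\varphi_{w_i}(z_i)$. In general, let $\mathbf w^+$ be the increasing rearrangement of $\mathbf w$, and let $\sigma$ be the shortest permutation taking $\mathbf w^+$ to $\mathbf w$. Put $\Psi_{\mathbf w}:=H_\sigma\Psi_{\mathbf w^+}$, where $H_\sigma$ is the product of the $H_i$ along a reduced word of $\sigma$. Then
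$$H_i\Psi_{\mathbf w}=\Psi_{s_i\mathbf w}\quad\text{whenever }w_i\le w_{i+1}.\tag{4}$$
For $w_i<w_{i+1}$ this holds by definition. For $w_i=w_{i+1}$ we have $H_iH_\sigma=H_\sigma H_j$ for some $j$ with $w_j^+=w_{j+1}^+$, and $H_j$ fixes $\Psi_{\mathbf w^+}$.

The operators $A$ and $B$ act on these series by deleting the last letter and prefixing a new one.

**4.2. Lemma.** *Let $\mathbf v$ be a word of length $r-1$ and let $\gamma$ be a letter. For a letter $b$, let $m_b$ be the number of letters of $\mathbf v$ smaller than $b$, and $n_b$ the number equal to $b$. Put $D_b:=q^{m_b}(q^{n_b}-1)\,y_b\Psi_{b\mathbf v}$. Then $\Psi_{\mathbf v\gamma}^\circ=\Psi_{\mathbf v}$ and*
$$q^{r-1}A\Psi_{\mathbf v\gamma}=q^{m_\gamma+n_\gamma}y_\gamma\Psi_{\gamma\mathbf v}+\sum_{b>\gamma}D_b,$$
$$q^{r-1}B\Psi_{\mathbf v\gamma}=q^{m_\gamma}y_\gamma\Psi_{\gamma\mathbf v}-\sum_{b<\gamma}D_b.$$

Let us deduce the theorem from the lemma. We choose the labels of $T$ one at a time, taking the rows from top to bottom and each row from right to left. To $s=(i,j)$ we attach a composition and a word, both of length $\lambda_i$:
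$$\eta(s):=(\lambda'_{j+1}-i,\dots,\lambda'_{\lambda_i}-i,\ \lambda'_1-i+1,\dots,\lambda'_j-i+1),$$
$$\mathbf w(s):=T(i,j+1)\cdots T(i,\lambda_i)\ T(i-1,1)\cdots T(i-1,j).$$
The word lists the labels of the neighbors of $s$, followed by the label above $s$. All of these are chosen before $T(s)$. The last entry of $\eta(s)$ is $l(s)+1$, and exactly the first $a(s)$ entries are smaller. Hence $a_{\eta(s)}=a(s)$ and $\xi_{\eta(s)}=\xi(s)$.

Let $s^+$ be the box after $s$. Theorem 3.1 and Lemma 4.2 give
$$(1-\xi(s))\,[\Psi_{\mathbf w(s)}]_{\eta(s)}=\sum_{T(s)}\operatorname{wt}_T(s)\,y_{T(s)}\,[\Psi_{\mathbf w(s^+)}]_{\eta(s^+)}.$$
Indeed, if $j>1$ then $\eta(s)^*=\eta(s^+)$. If $j=1$, then $\eta(s)^*$ is $\eta(s^+)$ followed by $\lambda_i-\lambda_{i+1}$ zeros. We remove these zeros, and equally many letters at the end of the word, by Theorem 3.1a) and $\Psi_{\mathbf v\gamma}^\circ=\Psi_{\mathbf v}$. After the last box, the word and the composition are empty and the bracket equals $1$.

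For the first box we have $\eta(s)=\lambda'$ and $\mathbf w(s)=12\cdots\lambda_1$. Thus $\Psi_{\mathbf w(s)}=\sum_\mu y^\mu z^\mu$. Iteration yields
$$\prod_s(1-\xi(s))\sum_\mu[z^\mu]_{\lambda'}\,y^\mu=\sum_T\prod_s\operatorname{wt}_T(s)\,y_{T(s)}.$$
Now replace each $y^\mu$ by $e_\mu$ and use (3). ∎

*Proof of Lemma 4.2:* Suppose that the three identities hold for $\mathbf v$ and that $v_i<v_{i+1}$. Apply $H_i$ to the first identity and $H_{i+1}$ to the other two. By (4) and Lemma 2.1c), this gives the identities for $s_i\mathbf v$. So we may assume that $\mathbf v$ is weakly increasing.

Put $j:=m_\gamma+n_\gamma+1$. The word $\mathbf w:=v_1\cdots v_{j-1}\gamma v_j\cdots v_{r-1}$ is weakly increasing, and $\Psi_{\mathbf v\gamma}=H_{r-1}\cdots H_j\Psi_{\mathbf w}$. Lemma 2.1a) gives $\Psi_{\mathbf v\gamma}^\circ=\Psi_{\mathbf v}$.

Next, let
$$\Gamma_i:=z_i^{-1}\Psi_{\mathbf v}(z_1,\dots,z_{i-1},z_{i+1},\dots,z_r).$$
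We have $z^{-1}\varphi_b(z)=z^{-1}+y_b\varphi_b(z)$ and
$$\frac{z_{i+1}^{-1}\varphi_b(z_i)-z_i^{-1}\varphi_b(z_{i+1})}{z_i-z_{i+1}}=\frac{\varphi_b(z_i)\varphi_b(z_{i+1})}{z_iz_{i+1}}.$$
These two identities imply
$$H_i\bigl(z_{i+1}^{-1}\varphi_b(z_i)\bigr)=p\,z_i^{-1}\varphi_b(z_{i+1})-(1-p)\,y_b\,\varphi_b(z_i)\varphi_b(z_{i+1}),$$
and therefore
$$qH_i\Gamma_{i+1}=\Gamma_i-(q-1)\,y_{v_i}\Psi_{v_1\cdots v_iv_i\cdots v_{r-1}}.$$
By (4), the operator $H_1\cdots H_{i-1}$ maps the last series to $\Psi_{v_i\mathbf v}$. Induction gives, for $1\le h\le r$,
$$q^{h-1}H_1\cdots H_{h-1}\Gamma_h=\Gamma_1-(q-1)\sum_{i<h}q^{i-1}y_{v_i}\Psi_{v_i\mathbf v}.\tag{5}$$
The indices with $v_i=b$ are those with $m_b<i\le m_b+n_b$. Together they contribute $-D_b$.

Taking $h=r$ in (5), we obtain
$$q^{r-1}U\Psi_{\mathbf v}=\Gamma_1-\sum_bD_b.\tag{6}$$
Since $z_j^{-1}\Psi_{\mathbf w}=y_\gamma\Psi_{\mathbf w}+\Gamma_j$, Lemma 2.1b) and (5) with $h=j$ give
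$$q^{r-1}U\Psi_{\mathbf v\gamma}=q^{m_\gamma+n_\gamma}y_\gamma\Psi_{\gamma\mathbf v}+\Gamma_1-\sum_{b\le\gamma}D_b.\tag{7}$$
The formula for $A$ is (7) minus (6). The formula for $B$ is (7) minus the identity $q^{r-1}UY\Psi_{\mathbf v}=\Gamma_1$ of Lemma 2.1b). ∎

**4.3. Corollary.** *Formula (1) holds for all $\lambda$ and $\alpha$.*

*Proof:* For $\alpha>0$ we have $J_\lambda(x;\alpha)=\lim_{t\to1}(1-t)^{-|\lambda|}J_\lambda(x;t^\alpha,t)$, see [M] VI.10. In this limit, $\operatorname{wt}_T(s)/(1-t)$ tends to $\delta_T(s)c(s)-\alpha n_T(s)$. Both sides of (1) are polynomials in $\alpha$. ∎

## 5. Negative parameters

In this section $k\ge1$ is an integer and $t=q^{-k}$. Put
$$I_\lambda:=q^{k\sum_ii\lambda_i}J_\lambda(x;q,q^{-k}),\qquad h(s):=k(l(s)+1)-a(s),\qquad [n]_q:=\frac{q^n-1}{q-1}.$$
Since $\sum_s(l(s)+1)=\sum_ii\lambda_i$, Theorem 4.1 becomes
$$\frac{I_\lambda}{(q-1)^{|\lambda|}}=\sum_Te_T\prod_{s=(i,j)}q^{m_T(s)}\cdot\begin{cases}q^{h(s)}\,[n_T(s)]_q&\text{if }T(i,j)>T(i-1,j),\\ [h(s)+n_T(s)]_q&\text{if }T(i,j)=T(i-1,j),\\ [n_T(s)]_q&\text{if }T(i,j)<T(i-1,j).\end{cases}\tag{8}$$
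Every factor lies in $\mathbb N[q]$ provided that $h(s)\ge0$. It remains to get rid of the boxes with $h(s)<0$.

**5.1. Lemma.** *For every partition $\lambda$ there is a partition $\hat\lambda$ such that*

*i) for large $N$, the sequence $(\hat\lambda_i+ki)_{i\le N}$ is a rearrangement of $(\lambda_i+ki)_{i\le N}$;*

*ii) $h(s)\ge1$ for all boxes $s$ of $\hat\lambda$.*

*Proof:* Let $b_1\le b_2\le\cdots$ be the increasing rearrangement of $(\lambda_i+ki)_{i\ge1}$. Then $b_i=ki$ for large $i$. The original sequence tends to infinity and rises by at most $k$ in each step. So it meets every interval $(b_i,b_i+k]$, and $0\le b_{i+1}-b_i\le k$.

Therefore $\hat\lambda_i:=b_i-ki$ is a partition which satisfies i) and $\hat\lambda_i-\hat\lambda_{i+1}\le k$. A box $s=(i,j)$ of $\hat\lambda$ with leg $l$ has $\hat\lambda_{i+l+1}<j$. Hence $a(s)<\hat\lambda_i-\hat\lambda_{i+l+1}\le k(l+1)$. ∎

The next statement can also be read off from the plethystic formulas of Garsia and Tesler [GT]. We give a direct argument.

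**5.2. Proposition.** *We have $|\lambda|=|\hat\lambda|$ and $I_\lambda=I_{\hat\lambda}$.*

*Proof:* Let $N$ be large. We have
$$(1-q)\sum_{(i,j)\in\lambda}q^{j-1+ki}=\sum_{i\le N}\bigl(q^{ki}-q^{\lambda_i+ki}\bigr).$$
So the multiset of the numbers $j-1+ki$ is the same for $\lambda$ and $\hat\lambda$. In particular, they have the same size $d$.

For a partition $\mu$ let $\bar\mu:=(q^{\mu_i}t^{N-i})_{i\le N}$. By Theorem 4.1, the $J_\mu(x;q,t)$ have no pole at $t=q^{-k}$. We may therefore specialize the symmetry and evaluation formulas [M] VI (6.6), (8.8). They give
$$I_\mu(\bar0)\,I_\lambda(\bar\mu)=I_\lambda(\bar0)\,I_\mu(\bar\lambda),\qquad I_\lambda(\bar0)=\prod_{(i,j)\in\lambda}\bigl(q^k-q^{j-1+ki-kN}\bigr).$$
Passing from $\lambda$ to $\hat\lambda$ preserves $I_\lambda(\bar0)$ and only permutes the coordinates of $\bar\lambda$. Hence $F:=I_\lambda-I_{\hat\lambda}$ vanishes at $\bar\mu$ whenever $I_\mu(\bar0)\ne0$.

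Let $\mu=(\mu_1,\dots,\mu_d)$ range over the integer points with $(d-i)d\le\mu_i\le(d-i+1)d$. These are finitely many partitions, so $I_\mu(\bar0)\neq0$ for all of them once $N$ is large. The polynomial $F(x_1,\dots,x_d,t^{N-d-1},\dots,t,1)$ has degree at most $d$ and vanishes on a grid with $d+1$ values in each coordinate. Thus it is zero, and so is its part of degree $d$, which is $F(x_1,\dots,x_d)$. A symmetric function of degree $d$ is determined by its restriction to $d$ variables. Hence $F=0$. ∎

*Proof of Theorem 1.2:* Replace $\lambda$ by $\hat\lambda$ and apply (8). ∎

*Proof of Theorem 1.1:* At $q=1$, the factor of $s$ in (8) is $\delta_T(s)h(s)+n_T(s)$. This is $k$ times its factor in (1) at $\alpha=-1/k$. So a) is the case $q=1$ of Theorem 1.2.

The "if" part of b) follows from a) and [KS]. If $\alpha<0$ is not of the form $-1/k$, then $v_{(n)(n)}(\alpha)=\prod_{j<n}(1+j\alpha)$ is negative for a suitable $n$. ∎

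## 6. Positive parameters

Each $e_\mu$ of degree $n$ contains $s_{(1^n)}$ once. Summing (1) box by box, in the order of section 4, we see that the coefficient of $s_{(1^n)}$ in $J_{(n)}$ is $\prod_{j<n}(1-j\alpha)$. Thus, for $\alpha>0$, all $J_\lambda$ can be Schur positive only if $1/\alpha$ is an integer.

*Proof of Theorem 1.3a):* The tableau $T(i,j)=j$ contributes $c_\lambda e_{\lambda'}$ to (1), where $c_\lambda:=\prod_sc(s)$. Summing box by box again, the absolute values of all coefficients in (1) add up to at most
$$\prod_s\bigl(c(s)+\alpha\lambda_1\bigr)\le c_\lambda\exp\Bigl(\alpha\lambda_1\sum_s\frac1{l(s)+1}\Bigr)\le c_\lambda\exp\bigl(\alpha\lambda_1^2(1+\log L)\bigr)\le2c_\lambda.$$
Hence $J_\lambda=c_\lambda e_{\lambda'}+\sum_\mu\varepsilon_\mu e_\mu$ with $\sum|\varepsilon_\mu|\le c_\lambda$. By triangularity, only $\mu\ge\lambda'$ occur. For these, both $e_\mu$ and $e_{\lambda'}-e_\mu$ are Schur positive, because the Kostka numbers $K_{\nu\mu}$ decrease in $\mu$. ∎

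We turn to part b). Let $\alpha=1/k$ and $r:=\lambda_1$. The case $r=1$ is trivial, so let $r\ge2$. From now on $P_\kappa$ denotes the monic Jack polynomial with parameter $1/\alpha$.

Let $z$ be a random point of the unit torus in $\mathbb C^r$ with density proportional to $\prod_{i<j}|z_i-z_j|^{2\alpha}$. The $P_\kappa(z)$ are orthogonal ([M] VI.10). By the Jack case of (2), the coefficient of $s_{\nu'}$ in $J_\lambda$ is a positive multiple of $\mathbb E[s_\nu(z)\overline{P_{\lambda'}(z)}]$.

By the hypothesis on $\lambda$, one of the partitions $(\lambda'_i-\lambda'_r)_i$ and $(\lambda'_1-\lambda'_{r+1-i})_i$ satisfies $\kappa_r=0$ and $\kappa_1-\kappa_{r-1}\le1$. Call it $\kappa$. Up to a power of $z_1\cdots z_r$, the function $P_\kappa$ equals $P_{\lambda'}$ or $\overline{P_{\lambda'}}$. So it suffices to prove
$$\mathbb E[\chi(z)P_\kappa(z)]\ge0\quad\text{for every character }\chi\text{ of }\mathrm U(r).\tag{9}$$

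We use the matrix model of Killip and Nenciu [KN]. For $1\le j<r$, let $g_j$ be a random element of the subgroup $\mathrm U(2)$ acting on the coordinates $j,j+1$. Its density with respect to Haar measure is $j\alpha\,\varrho^{2j\alpha-2}$, where $\varrho$ is the modulus of an off-diagonal entry. Take the $g_j$ independent and put $g:=g_1\cdots g_{r-1}$. The law of $g$ is left and right invariant under the diagonal torus $D$. Let $g'$ be $g$ without its last row and column.

**6.1. Lemma.** *The expectation in (9) is a positive multiple of $\mathbb E[\chi(g)s_\kappa(g')]$.*

*Proof:* In the reversed basis, $g^{-1}$ is a unitary Hessenberg matrix. Its subdiagonal entries have the moduli $\varrho$ of $g_{r-1},\dots,g_1$. Its Verblunsky coefficients are, up to sign and conjugation, its leading principal minors. By $D$-invariance they have independent uniform phases. So they have the distribution of [KN] Theorem 1 with $\beta=2\alpha$.

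By [KN] §4, the eigenvalues of $g$ are then distributed like $z$. Moreover, the spectral weights $\omega_i$ of the last basis vector are independent of the eigenvalues and have the Dirichlet distribution with parameters $(\alpha,\dots,\alpha)$.

The eigenvalues $\zeta=(\zeta_1,\dots,\zeta_{r-1})$ of $g'$ are the zeros of $\sum_i\omega_i/(X-z_i)$. For fixed distinct real $z_i$, these zeros interlace the $z_i$ and have density proportional to $\prod_{i<j}|\zeta_i-\zeta_j|\prod_{i,j}|\zeta_i-z_j|^{\alpha-1}$, see [An]. The integral formula of [OO] §6 states that the average of $P_\kappa(\zeta)$ for this density is a positive constant times $P_\kappa(z)$. As an average over $\omega$, this is a polynomial identity in $z$. So it holds on the torus as well.

Finally, $P_\kappa(\zeta)=s_\kappa(\zeta)$, since $\kappa_1-\kappa_{r-1}\le1$. ∎

Let $(\rho,V)$ be a finite dimensional unitary representation of $\mathrm U(r)$. On the zero weight space $V^D$ define
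$$R_j:=\mathbb E\,\rho(g_j),\qquad C_j:=R_1\cdots R_{j-1},\qquad G_j:=C_jC_{j-1}\cdots C_2.$$

**6.2. Lemma.** *The operators $G_r$ and $G_{r-1}$ are Hermitian and positive semidefinite.*

*Proof:* It suffices to treat $G_r$, since $V$ may be restricted to $\mathrm U(r-1)$. Put $\vartheta_i:=\alpha(\frac{r+1}2-i)$. Consider the principal series of $\mathrm{GL}_r(\mathbb C)$ obtained by normalized induction from the character $\prod_i|d_i|^{2\vartheta_i}$ of the diagonal matrices. We realize it on $\mathrm U(r)/D$.

By the Iwasawa decomposition of $\mathrm{GL}_2(\mathbb C)$, the intertwining integral which exchanges two adjacent parameters of difference $u>0$ is a positive multiple of right convolution with $\varrho^{2u-2}$ on the corresponding $\mathrm U(2)$. The long intertwining operator is the product of such integrals along the reduced word $(s_1\cdots s_{r-1})\cdots(s_1s_2)s_1$, see [Kn] Ch. VII. In this word, $s_j$ always occurs with $u=j\alpha$. Hence the long operator, normalized to fix the constants, acts by $G_r$ on the multiplicity space $V^D$.

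Reversing $\vartheta$ gives $-\vartheta$. By [Kn] Theorem 16.6, the long operator is therefore semidefinite if the Langlands quotient is unitary. Its sign is then determined by the constants.

That quotient is the irreducible spherical representation with parameter $\vartheta$. Group the $\vartheta_i$ according to their class modulo $\mathbb Z$. Since $\alpha=1/k$, each class is a progression of step $1$, and its center has absolute value at most $\frac{k-1}{2k}<\frac12$. Negation permutes these progressions. A progression with center $0$ is the parameter of a trivial representation. A pair with centers $\pm u$, where $0<u<\frac12$, is the parameter of a unitary representation in Stein's complementary series [St]. The Langlands quotient is the spherical constituent of the representation unitarily induced from all of these. So it is unitary. ∎

*Proof of Theorem 1.3b):* We have to prove (9). Let $V:=V_\chi\otimes V_\kappa$, where $V_\kappa$ is the polynomial representation with highest weight $\kappa$. The matrix $\operatorname{diag}(1,\dots,1,0)$, acting on the second factor, defines an orthogonal projection $\Pi$. It commutes with $\mathrm U(r-1)\times\mathrm U(1)$, and $\chi(g)s_\kappa(g')=\operatorname{tr}\Pi\rho(g)$.

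The space $W:=\Pi V^D$ is stable under $R_1,\dots,R_{r-2}$. On $W$ put
$$S:=\Pi R_{r-1}\Pi,\qquad M:=C_{r-1}S,\qquad G:=G_{r-1}|_W.$$
Then $\mathbb E[\chi(g)s_\kappa(g')]=\operatorname{tr}M$.

By Lemma 6.2, both $G$ and $MG=\Pi G_r\Pi$ are positive semidefinite. In particular $MG=GM^*$, so $M$ preserves $GW$. On this subspace $M=(MG)G^{-1}$ is a product of two positive semidefinite operators. Its trace there is non-negative.

It remains to consider $W/GW$. Write $R_{r-1}$ for $S$. Then we still have $R_iR_j=R_jR_i$ on $W$ for $|i-j|\ge2$. We claim that, for $1\le j<r$,
$$M^j=C_{r-1}C_{r-2}\cdots C_{r-j}X_j,$$
where $X_j$ is a product of operators $R_i$ with $i\ge r-j$. This follows by induction, because $M=C_{r-j-1}R_{r-j-1}\cdots R_{r-1}$ and $X_j$ commutes with $C_{r-j-1}$. For $j=r-1$ we get $M^{r-1}W\subseteq GW$. So $M$ is nilpotent on $W/GW$, and $\operatorname{tr}M\ge0$. By Lemma 6.1, this proves (9). ∎
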